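# Sharp gaps for the Fano index of toric varieties, and the terminal case of Wang's conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $s_1,s_2,\dots=2,3,7,43,1807,\dots$ be the Sylvester sequence and $y_i=s_i-1$, so that $y_{i+1}=y_is_i=s_1\cdots s_i$. In dimension $n$ put
$$y=y_n,\qquad M=y(2y-1).$$
The Fano index $q(X)$ of a Fano variety $X$ is the largest integer $q$ with $-K_X\sim_{\mathbb Q}qA$ for a Weil divisor $A$. Weighted projective spaces $\mathbb P(a_1,\dots,a_{n+1})$ are taken well formed, with $a_1\ge\dots\ge a_{n+1}$. Their index is $\sum a_l$.

**Previous results.** Averkov, Krümpelmann and Nill [AKN] proved a volume bound that gives $q\le 2y^2$ for canonical weighted projective spaces. Wang [W] constructed a canonical example of index $M$ and a terminal example of index $y^2/2-1$, and conjectured that both are maximal (the second for $n\ge4$). Kasprzyk's computer classification [K] confirms both bounds for weighted projective fourfolds. Jiang and Liu proved the canonical conjecture for threefolds (see [L, §1]).

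The best result I know in general dimension is Liu's [L]: $q\le M$ for canonical $\mathbb Q$-factorial toric Fano varieties of Picard number one. For canonical weighted projective spaces with $n\geq 4$, Liu conjectured that $q>(1-1/s_i)M$ forces $s_i\mid q$, and checked this by computer for $n=4$. He also conjectured that the extremal space is unique and that $y(2y-2)$ is not an index [L, Conjecture 4.8, Remark 4.10].

**New results.** Toric varieties below may have any Picard number and need not be $\mathbb Q$-factorial.

**Theorem A.** *Let $n\ge6$. Every terminal toric Fano $n$-fold has index at most $y^2/2-1$. The only terminal weighted projective space attaining this bound is Wang's:*
$$a_n=\tfrac y2,\quad a_{n+1}=\tfrac y2-1,\quad a_1=\tfrac{q-a_n}{2},\quad a_j=\tfrac{q-a_{n+1}}{s_j}\ \ (2\le j<n).$$

**Theorem B.** *Let $n\ge5$ and $1\le i<n$. If a canonical $\mathbb P(a_1,\dots,a_{n+1})$ has index $q>(1-1/s_i)M$, then $a_j=q/s_j$ for all $j\le i$. If a canonical toric Fano $n$-fold has index $q>(1-1/s_i)M$, then $s_1\cdots s_i\mid q$. Every threshold is sharp: $(1-1/s_i)M$ is the index of a canonical weighted projective $n$-space and is not divisible by $s_i$.*

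**Corollary C.** *Let $n\ge5$. In the range $q>y_{n-1}^2(2y-1)$, the canonical weighted projective $n$-spaces are exactly the spaces*
$$\mathbb P(q/s_1,\dots,q/s_{n-1},a,b),\qquad q=y(a+b),\quad b\le a\le y,\quad\gcd(a,b)=1.$$
*The indices of canonical toric Fano $n$-folds in this range are exactly the numbers $yw$ with $w$ an integer, $w\le2y-1$ and $w\ne2y-2$. In particular, the maximum is $M$, exactly one weighted projective space attains it, and the next index is $M-2y$.*

This proves the three conjectures of Liu stated above in all the remaining dimensions. I do not settle the terminal case for $n=5$.

The method is to show that, when $q$ is large, the largest weight is a small integer combination of the others. This removes one variable at the price of weighting the rest, and the process can be iterated. The key Lemma 4 is a flatness argument in the spirit of Kannan–Lovász [KL].

## 2. Weighted systems

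Congruences are modulo $\mathbb Z$, the $\mathbf e_l$ are unit vectors, and $|\lambda|=\sum\lambda_l$ for a vector $\lambda$. For $b\in\mathbb Z^k$ put
$$\Gamma(b)=\mathbb Z^k+\mathbb Rb,\qquad \Gamma^+(b)=\{\lambda\in\Gamma(b):\lambda\ge0,\ \lambda\notin\mathbb Rb\}.$$
A *system* $(b;Q)$ consists of $b,Q\in\mathbb Z_{>0}^k$ with $b$ primitive. Its *index* is $Q\cdot b$. It is *canonical* if $Q\cdot\lambda\ge1$ on $\Gamma^+(b)$, and *terminal* if moreover $Q\cdot\lambda>1$ on $\Gamma^+(b)\setminus\mathbb Z^k$.

For $k=2$ we have $\Gamma(b)=\{\lambda:b_2\lambda_1-b_1\lambda_2\in\mathbb Z\}$. Hence the system is canonical exactly when $b_1\le Q_2$ and $b_2\le Q_1$. If it is terminal and $Q_1,Q_2\ge2$, both inequalities are strict.

**Lemma 1.** *A well-formed $\mathbb P(a)$ is canonical (terminal) if and only if $(a;\mathbf 1)$ is, and a canonical system $(a;\mathbf 1)$ has well-formed weights. If $X$ is a canonical (terminal) toric Fano $n$-fold, then $q(X)$ divides the index of a canonical (terminal) weighted projective space of dimension between $1$ and $n$.*

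*Proof.* The ray generators of $X$ are the vertices of a polytope. Canonical means that $0$ is its only interior lattice point. Terminal means that its only lattice points are $0$ and the vertices. For $\mathbb P(a)$, the map $\lambda\mapsto\sum\lambda_lv_l$ sends $\Gamma(a)$ onto the lattice with kernel $\mathbb Ra$, which gives the equivalence. If $d>1$ divides all weights except $a_l$, then $\mathbf e_l/d\in\Gamma^+(a)$, so $(a;\mathbf 1)$ is not canonical.

For general $X$, take a minimal set of vertices $v_l$ whose convex hull contains $0$. They span a simplex and satisfy a unique primitive positive relation $\sum a_lv_l=0$. The same map sends $\Gamma^+(a)$ to nonzero lattice points, so $(a;\mathbf 1)$ is canonical (terminal). Since $-K_X\sim_{\mathbb Q}q(X)A$, there are integers $c_l$ and a rational linear form $\phi$ with $1=q(X)c_l+\phi(v_l)$. Multiplying by $a_l$ and summing gives $q(X)\mid\sum a_l$. ∎

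The next lemma is a weighted form of inequalities of Pikhurko [P] and Averkov [Av].

**Lemma 2.** *Let $b\in\mathbb Z_{>0}^k$ be primitive. Let $\psi$ be sublinear on $\mathbb R^k_{\ge0}$, with $\psi\ge1$ on $\Gamma^+(b)$. For $1\le i<k$ put*
$$w=\sum_{l>i}b_l\mathbf e_l,\qquad \hat q=\sum_{l\le i}\psi(\mathbf e_l)b_l+\psi(w),\qquad\Pi=\prod_{l\le i}\frac{b_l}{\hat q}.$$

(a) *$\gcd(b_{i+1},\dots,b_k)\,\Pi\le\psi(w)/\hat q$.*

(b) *If $i=k-2$, then $b_{k-1}\Pi\le\psi(\mathbf e_k)$ and $b_k\Pi\le\psi(\mathbf e_{k-1})$.*

*Proof.* Let $L$ be a linear form with $L(b),L(\mathbf e_k)>0$. The map $z\mapsto z-L(z)b/L(b)$ identifies $\mathbb Z^k/\mathbb Zb$ with $\Gamma(b)\cap\ker L$. In the first $k-1$ coordinates, the images of $\mathbf e_1,\dots,\mathbf e_{k-1}$ have determinant $b_kL(\mathbf e_k)/L(b)$. They span a sublattice of index $b_k$, so the covolume is $L(\mathbf e_k)/L(b)$.

Suppose $\prod_{l<k}(b_l/L(b))$ exceeds this covolume. Minkowski's theorem gives a nonzero lattice vector $x$ with $|x_l|<b_l/L(b)$ for $l<k$. Choose its sign so that $x_k/b_k\ge x_{k-1}/b_{k-1}$. For small $\varepsilon>0$, the point $x+(1-\varepsilon)b/L(b)$ lies in $\Gamma^+(b)$ and has $L<1$. It also lies in the cone generated by
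$$\mathbf e_1,\dots,\mathbf e_{k-2},\quad b_{k-1}\mathbf e_{k-1}+b_k\mathbf e_k,\quad\mathbf e_k.$$

For (b), let $L$ agree with $\psi$ on these generators. Then $\psi\le L$ on the cone, a contradiction. This gives the first inequality, and the second is symmetric.

For (a), apply the argument to $b'=(b_1,\dots,b_i,g)$, where $g$ is the gcd, with $L=(\psi(\mathbf e_1),\dots,\psi(\mathbf e_i),\psi(w)/g)$. The substitution $\mathbf e_{i+1}\mapsto w/g$ maps $\Gamma^+(b')$ into $\Gamma^+(b)$, so $L\geq1$ on $\Gamma^+(b')$. ∎

From now on $N=n+1$, $m=n-1$, and $(a_1,\dots,a_N;\mathbf 1)$ is canonical of index $q$. A system *at stage $j$* is a system $(a_j,\dots,a_N;Q_j,\dots,Q_N)$ with all $Q_l\le y_j$. For such a system, canonical and of index $\hat q$, put
$$\hat\beta_l=\frac{a_l}{\hat q},\quad \Pi_i=\hat\beta_j\cdots\hat\beta_i,\quad T_i=\sum_{l>i}Q_l\hat\beta_l,\quad\kappa_i=\frac{T_i}{\Pi_i},\quad U_i=(\Pi_iT_i)^{-1/2},$$
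with $\Pi_{j-1}=T_{j-1}=U_{j-1}=1$. Lemma 2(a) gives $\kappa_i\ge1$, so $\Pi_i\le1/U_i$. From $T_{i-1}=\hat\beta_i(Q_i+\kappa_i\Pi_{i-1})$ we get
$$U_i=U_{i-1}^2\,(Q_i+\kappa_i\Pi_{i-1})/\sqrt{\kappa_i}.\tag{1}$$
Since $(Q+\kappa\Pi)/\sqrt\kappa\le Q+\Pi$ for $1\le\kappa\le Q^2/\Pi^2$, it follows that
$$T_i/\hat\beta_i\le Q_i^2\quad\Longrightarrow\quad U_i\le U_{i-1}(Q_iU_{i-1}+1).\tag{2}$$
By Lemma 2(b),
$$\hat q=(\xi+\xi')Q_nQ_NU_m^2,\qquad \xi:=a_n\Pi_m/Q_N\le1,\quad\xi':=a_N\Pi_m/Q_n\le1.\tag{3}$$

Define $\Phi(x_1,x_2)=2x_1x_2$ and, recursively,
$$\Phi(x_1,\dots,x_k)=\Phi\big((x_1+1)x_2,\dots,(x_1+1)x_k\big).$$
This function is increasing in each variable, and $\Phi(zx)\le z^2\Phi(x)$ for $0<z\le1$. At stage $j$ we have $\Phi(y_j,\dots,y_j)=2y^2$. If the hypothesis of (2) holds for all $j\le i\le m$, then (3) and descending induction give
$$\hat q\le\Phi(U_iQ_{i+1},\dots,U_iQ_N)\qquad(j-1\le i\le m).\tag{4}$$

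**Lemma 3 (elimination).** *Take a system at stage $j\le m$. Put $P=Q_j$ and $\rho=\hat q-(P+1)a_j$. Suppose that $\rho=\sum_{l>j}r_la_l$ with integers $0\le r_l<2Q_l$, and that either all $r_l\le Q_l$ or $\kappa_j<P$. Then*
$$Q'_l=Q_l+P\,|Q_l-r_l|\qquad(l>j)$$
*defines a system at stage $j+1$ with the following properties.*

1. *$Q'_l\le(P+1)Q_l$, and $Q'_l\le(P+1)Q_l-P$ if $r_l\ne0$.*
2. *Its index is at least $\hat q$, with equality exactly when all $r_l\le Q_l$.*
3. *If the old system is canonical, so is the new one. The converse holds when all $r_l\le Q_l$.*
4. *If the old system is terminal, so is the new one, and $\rho\ne0$.*

*Proof.* Put $c_l=Q_l-r_l$, so that $a_j=\sum_{l>j}c_la_l$. Primitivity and properties 1 and 2 follow.

Let $\lambda\in\Gamma^+(a_{>j})$. Then $(c\cdot\lambda,\lambda)\in\Gamma(a_{\ge j})\setminus\mathbb Ra_{\ge j}$. If $c\cdot\lambda\ge0$, this point has $Q$-weight at most $Q'\cdot\lambda$. Otherwise add $|c\cdot\lambda|\,a_{\ge j}/a_j$. This gives a point of $\Gamma^+(a_{\geq j})$ of weight $\sum_{l>j}Q_l\lambda_l+\kappa_j|c\cdot\lambda|<Q'\cdot\lambda$. So canonicity and terminality pass to the new system.

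If $\rho=0$, then $(0,a_{>j}/a_j)\in\Gamma^+(a_{\geq j})$ has weight $1$ and at least two positive entries. It is therefore not integral, and the old system is not terminal.

Finally, let $0\le c_l\le Q_l$, and let $(\lambda_j,\lambda)\in\Gamma^+(a_{\ge j})$ have weight less than $1$. Then $\lambda_j$ and $c\cdot\lambda$ are congruent and lie in $[0,1)$, so they are equal. Hence $\lambda\in\Gamma^+(a_{>j})$ and $Q'\cdot\lambda<1$. ∎

## 3. From a forbidden region to a linear relation

Let $b,Q\in\mathbb Z_{>0}^k$ with $k\ge2$, where $b$ need not be primitive, and let $\rho\in\mathbb Z$. Put $g=\gcd(b_{k-1},b_k)$ and
$$w_p=\sum_{l>p}\frac{b_l}{b_p}\mathbf e_l\ \ (p\le k-2),\qquad w_{k-1}=\frac g{b_{k-1}}\mathbf e_k,\qquad h_p=Q\cdot w_p.$$
Fix $C>\epsilon\ge0$. For $e\ge0$ and $f\in\mathbb R$ let
$$D(e,f)=\{(x,\theta):Cx+f<\theta<1-e+\epsilon x\}.$$
Write $x^+=\max(x,0)$.

**Lemma 4.** *Assume:*

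$(*)$ *Every $(\lambda,\theta)\in\Gamma(b,\rho)$ with $\lambda\ge0$ and $(Q\cdot\lambda,\theta)\in D(e,f)$ lies on the line $\mathbb R(b,\rho)$.*

*Let $(\omega,K)$ be $(\frac13,2)$ or $(\frac14,\frac32)$. Suppose that $E,F$ satisfy*
$$E\ge e+(Ch_1+f)^++KC\sum_{p\ge2}h_p,\qquad E+\min\{(K-1)Ch_1,\max(e,f)\}\le F<\omega,$$
$$\frac{(C-\epsilon)E}{1-F}<\epsilon+\frac1{Q_l}\quad\text{for all }l.$$
*Then $\rho=\sum r_lb_l$ with integers $r_l\ge0$, and $r_l<CQ_l/(1-\omega)$ for $l\ge2$.*

*Proof.* **Step 1: one rotation.** Suppose that $h>0$, $0\le e<\omega$ and $B:=e+f+Ch<\omega$. Suppose also that $(zh,\theta)\notin D(e,f)$ for all integers $z\ge1$ and all $\theta\equiv z\vartheta$. Normalize $\vartheta\in[-e,1-e)$. We claim
$$-e\le\vartheta\le Ch+f,\qquad-(K-1)Ch\le\vartheta\le KCh.\tag{5}$$
The first statement is the case $z=1$.

If $\vartheta>Ch$, take the largest $z$ with $z\vartheta<1-e$. Then $z\vartheta\ge1-B$ and $z\vartheta\le Czh+f$. So $1-Ch/\vartheta\le f/(1-B)<\omega/(1-\omega)$, that is, $\vartheta<KCh$.

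If $\vartheta<0$, take the least $z$ with $z|\vartheta|>e$. Then
$$1-2e\le1-z|\vartheta|\le Czh+f\le Che/|\vartheta|+Ch+f.$$
So $|\vartheta|\le Che/(1-e-B)\le(K-1)Ch$. This proves (5).

**Step 2: construction of $r$.** Start with $(\rho_0,e_0,f_0)=(\rho,e,f)$. For $p=1,\dots,k-1$ we will find $\vartheta_p$ satisfying (5) for $(e_{p-1},f_{p-1},h_p)$. We then put
$$e_p=e_{p-1}+\vartheta_p^+,\qquad f_p=f_{p-1}+(Ch_p-\vartheta_p)^+,$$
so that
$$D(e_p,f_p)+[0,1]\cdot(h_p,\vartheta_p)\subset D(e_{p-1},f_{p-1}).\tag{6}$$
By (5), each step increases $e_p$ and $e_p+f_p$ by at most $KCh_p$. At the first step we also have $e_1\le e+(Ch_1+f)^+$ and $e_1+f_1\le e+f+Ch_1+\max(e,f)$. Hence $e_p\le E$ and $e_p+f_p\le F$ throughout, and the numerical hypotheses of Step 1 hold at every step.

Let $p\le k-2$, and assume $(*)$ for $(b_{\ge p},\rho_{p-1},e_{p-1},f_{p-1})$. The points $(zw_p,\theta)$ with $\theta\equiv z\rho_{p-1}/b_p$ lie in the corresponding group and off its line. So Step 1 gives an integer $r_p$ such that $\vartheta_p=\rho_p/b_p$ satisfies (5), where $\rho_p=\rho_{p-1}-r_pb_p$.

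Condition $(*)$ then holds for $(b_{>p},\rho_p,e_p,f_p)$. Indeed, take $(\lambda,\theta)\equiv\tau(b_{>p},\rho_p)$ as in $(*)$, and choose $\sigma\in[0,1)$ with $\tau b_p+\sigma\in\mathbb Z$. The point
$$(0,\ \lambda+\sigma b_{>p}/b_p,\ \theta+\sigma\vartheta_p)$$
lies in $\Gamma(b_{\ge p},\rho_{p-1})$. By (6) it lies on the line, so it is zero. Thus $(\lambda,\theta)\in\mathbb R(b_{>p},\rho_p)$.

Two variables remain. If $g\nmid\rho_{k-2}$, the group contains $(0,0,\theta)$ for some $\theta\in[\frac13,\frac12]$, contradicting $(*)$. So $\rho_{k-2}=r_{k-1}b_{k-1}+r_kb_k$, where $r_k$ may be changed by any multiple of $b_{k-1}/g$. Apply Step 1 to the points $(zw_{k-1},\theta)$ with $\theta\equiv zr_kg/b_{k-1}$. It lets us choose $r_k$ so that $\vartheta_{k-1}=r_kg/b_{k-1}$ satisfies (5). Now $\rho=r\cdot b$, and $r\cdot w_p=\vartheta_p$ for all $p$.

**Step 3: bounds on $r$.** Fix $l$ and $x>0$. There are $\sigma_p\in[0,1)$ with
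$$\lambda=(x/Q_l)\mathbf e_l+\sum_p\sigma_pw_p\equiv\tau b$$
for some $\tau$. To see this, first match the last two coordinates by choosing $\tau$ and $\sigma_{k-1}$. Then, for $p=k-2,\dots,1$, increase $\tau$ by $\sigma_p/b_p$ to match coordinate $p$.

The point $(\lambda,r\cdot\lambda+1)$ lies in $\Gamma(b,\rho)$ and off the line. So does $(\lambda,r\cdot\lambda)$ if $l\ge2$, because then $\lambda_1=0$. Put $\gamma=r_l/Q_l$ and $(e',f')=(e_{k-1},f_{k-1})$. By (6), the ray $\theta=1+\gamma x$, $x>0$, misses $D(e',f')$. If $l\ge2$, so does the ray $\theta=\gamma x$.

If $\gamma<0$, let $x$ decrease to $e'/(|\gamma|+\epsilon)$ on the first ray. This gives
$$(1-e'-f')(|\gamma|+\epsilon)\le(C-\epsilon)e',$$
which contradicts the last hypothesis, since $|\gamma|\ge1/Q_l$. If $\gamma>0$ and $l\ge2$, let $\gamma x$ increase to $1-e'$ on the second ray. This gives $\gamma\le C(1-e')/(1-e'-f')<C/(1-\omega)$. ∎

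## 4. First estimates

In §§4–5 we assume
$$\text{either } n\ge6 \text{ and } q\ge y^2/2-1,\qquad\text{or } n=5\text{ and } q>M/2=3260733.\tag{H}$$
For the original system $(a;\mathbf 1)$ write $\beta_l,t_i,\pi_i,u_i$ in place of $\hat\beta_l,T_i,\Pi_i,U_i$. We use three known facts about canonical weighted projective spaces with $n\ge4$.

- **(F1)** $t_i\ge1/y_{i+1}$, that is, $\sum_{l\le i}\beta_l\le\sum_{l\le i}1/s_l$ [AKN, Lemma 4.5].
- **(F2)** $\pi_m>1/(4y_m^2)$ [L, Lemma 2.10].
- **(F3)** If $t_i<1/y_i$, then $\pi_i\ge(1-y_it_i)/y_i^2$ [L, Lemma 2.11].

Following [L], we also use Karamata's inequality: a decreasing positive vector that majorizes another has no larger product.

**Lemma 5.**

(a) *$t_3<0.0375$, $t_4<0.00114$, and $t_i<4.02/y_{i+1}$ for $5\le i\le m$.*

(b) *$t_4/\beta_4<0.0503$, $t_i/\beta_i\le4.03/y_i$ for $3\le i\le m$, and $\gcd(a_n,a_N)/a_n\le4.03/y_n$.*

(c) *$\pi_it_i\le2.01/y_{i+1}^2$ for $4\le i<m$, and $u_i>35$ for $3\le i\le m$.*

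(d) *The numbers $\delta_j=1/s_j-\beta_j$, $j=1,2,3$, are nonnegative and have sum less than $0.0137$.*

*Proof.* We show by descending induction on $i=m,\dots,4$ that
$$t_i<\frac1{2y_i},\qquad u_i\ge\frac{y_{i+1}}2-1\ \text{ if } i\ge5,\qquad u_i>1276.8\ \text{ if } i=4.\tag{7}$$
For $i=m$, (3) gives $u_m^2\ge q/2$, and (F2) then gives $t_m<8y_m^2/q$. So (7) follows from (H).

Assume (7) for $i$. By (F3), $t_i(1-y_it_i)\le y_i^2/u_i^2$. The left side increases with $t_i$ in this range, and the right side is at most $4/y_{i+1}$ if $i\ge5$. This gives (a) for $i$. The bound $\beta_i\ge1/y_i-t_i$ from (F1) then gives (b) for $i$.

Now (2) yields $u_{i-1}>\sqrt{u_i}-\frac12$. For $i\ge5$ this is at least $y_i/\sqrt2-\frac12$, which gives (c) for $i-1$. For $i=5$ it exceeds $1276.8$, and for $i=4$ it gives $u_3^2>1241$.

Put $z=y_{i-1}$. If $\beta_i\ge1/(3z)$, then by (F1) the vector
$$\Big(\frac1{s_1},\dots,\frac1{s_{i-2}},\ \frac2{3z}-t_i,\ \frac1{3z}\Big)$$
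majorizes $(\beta_1,\dots,\beta_i)$. As $zt_i<0.007$, we get $\pi_i>1/(5z^3)>1/u_i$, which is impossible. So $t_{i-1}<1/(3z)+t_i<1/(2z)$, and the induction is complete.

In particular $t_3<1/12$, and $t_3(1-6t_3)<36/1241$ gives $t_3<0.0375$. Hence $\beta_3\ge1/6-t_3>0.129$, which gives (b) for $i=3$. Lemma 2(a) gives $\gcd(a_n,a_N)\pi_m\le t_m\le2a_n/q$. Together with (F3), (a) and (H), this completes (b).

For (d), let $A\ne0$ be a nonnegative integer vector with $A_N=0$. Then
$$\beta_l\le A_l/(|A|+1)\quad\text{for some }l,\tag{8}$$
since otherwise $(|A|+1-\varepsilon)\beta-A$ violates canonicity. We omit trailing zeros of $A$. The vectors $(1),(1,1),(1,1,1)$ give $\beta_1\le\frac12$, $\beta_2\le\frac13$, $\beta_3\le\frac14$.

Put $V(c)=c_1c_2c_3(1-c_1-c_2-c_3)$. Since $t_3<\beta_3$, logarithmic differentiation shows that
$$V(c)\le\pi_3t_3<1/1241\quad\text{whenever } c\ge(\beta_1,\beta_2,\beta_3),\ |c|<1.\tag{9}$$
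Suppose $\beta_3>\frac17$. If $\beta_3>\frac15$, apply (8) to $(2,1,1)$ and $(5,4,3)$. Otherwise apply it to $(3,2,1)$ and $(5,3,2)$. We find that $(\beta_1,\beta_2,\beta_3)\le c$ for one of the following vectors.

| $c$ | $\lceil1/V(c)\rceil$ |
|---|---|
| $(5/13,\,1/3,\,1/4)$ | 974 |
| $(2/5,\,4/13,\,1/4)$ | 769 |
| $(2/5,\,1/3,\,3/13)$ | 906 |
| $(3/7,\,1/3,\,1/5)$ | 919 |
| $(5/11,\,2/7,\,1/5)$ | 645 |
| $(1/2,\,2/7,\,2/11)$ | 1186 |
| $(1/2,\,3/11,\,1/5)$ | 1345 |

By (9), only the last is possible. There put $d=t_3-\frac3{110}\ge0$. Then $\pi_3t_3\ge\frac3{110}(1-5d)(\frac3{110}+d)$, which forces $d<0.003$. Also $\beta_4=t_3-t_4>0.026$. This contradicts (8) for $A=(20,11,8,1)$.

So $\beta_3\le\frac17$. Finally $\delta_1+\delta_2+\delta_3=t_3-\frac1{42}<0.0137$. ∎

We will apply Lemma 4 to tails $b=(a_i,\dots,a_N)$ with $i\ge4$ and weights $Q_l\le Y$. For these, (b) gives
$$\sum_{p\ge2}h_p\le4.1\,Y/y_{i+1}<0.0023\,Y.\tag{10}$$

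## 5. Existence of the relations

Put $\rho_j=q-s_ja_j=s_j\delta_jq$ for $j=1,2$.

**Lemma 6.** (a) *Let $(\lambda,\theta_1,\theta_2)\in\Gamma(a_{\ge3},\rho_1,\rho_2)$ and $\sigma=1-6|\lambda|+3\theta_1+2\theta_2$. Suppose that $\lambda_l+\sigma\beta_l>0$ for $l\ge3$, and $\theta_j+s_j\delta_j\sigma<1$ for $j=1,2$. Then the point lies on $\mathbb R(a_{\ge3},\rho_1,\rho_2)$.*

(b) *Let $(\lambda,\theta_1,\theta_2)\in\Gamma(a_{\ge4},\rho_1,\rho_2)$ satisfy*
$$\lambda\ge0,\qquad \theta_j<1-6s_j\delta_j,\qquad\frac{\theta_1}2+\frac{\theta_2}3>|\lambda|+6\delta_3-\frac1{42}.$$
*Then it lies on $\mathbb R(a_{\ge4},\rho_1,\rho_2)$.*

*Proof.* (a) We have $a_1=3|a_{\ge3}|-2\rho_1-\rho_2$ and $a_2=2|a_{\ge3}|-\rho_1-\rho_2$. Define $\lambda_1,\lambda_2$ from $(\lambda,\theta_1,\theta_2)$ by the same formulas. The point $\mu=(\lambda_1,\lambda_2,\lambda)+\sigma\beta$ lies in $\Gamma(a)$ and has $|\mu|=1$. All its coordinates are positive, since $\mu_j=(1-\theta_j)/s_j-\sigma\delta_j$ for $j=1,2$. Canonicity, applied to $\mu-\varepsilon\beta$, gives $\mu\in\mathbb Ra$, and the claim follows.

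(b) Lift the point by choosing $\lambda_3$ in its residue class so that $0<\sigma\le6$. Then
$$\lambda_3+\sigma\beta_3=\frac16-\sigma\Big(\frac1{42}+\delta_3\Big)+\frac{\theta_1}2+\frac{\theta_2}3-\sum_{l\ge4}\lambda_l>0,$$
and (a) applies. ∎

**Proposition 7.** *We have $\rho_1=\sum_{l\ge5}r_la_l$ with all $r_l\in\{0,1\}$.*

*Proof.* Apply Lemma 4 to $b=a_{\ge4}$, $Q=\mathbf 1$, $\rho=\rho_1$, with
$$C=2,\quad\epsilon=0,\quad e=12\delta_1,\quad f=12(\delta_2+\delta_3)-\tfrac1{21},\quad\omega=\tfrac13.$$
Condition $(*)$ follows from Lemma 6(b), choosing $\theta_2\in[-18\delta_2,1-18\delta_2)$. By Lemma 5 and (10) we may take $E=0.2266$ and $F=0.3272$; then $2E/(1-F)<1$. We get $\rho_1=\sum_{l\ge4}r_la_l$ with $r_l\geq 0$, and $r_l\le2$ for $l\ge5$. Since
$$\beta_4=t_3-t_4>0.0226+\delta_1>2\delta_1,$$
we have $r_4=0$. Put $r_3=0$. Note that $\delta_1\le t_4$.

It remains to exclude $r_l=2$, so suppose that this value occurs. Put $\delta=\delta_2$ and $R=6/(1-12\delta)<7.2$. For $\lambda=(\lambda_3,\dots,\lambda_N)\ge0$ put
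$$\psi(\lambda)=\max\{R(|\lambda|-\tfrac12r\cdot\lambda),\ 1.01\,r\cdot\lambda\}.$$
This function is sublinear and monotone. We have $\psi(\mathbf e_l)=R,\ R/2,\ 2.02$ for $r_l=0,1,2$ respectively.

We claim that $\psi\ge1$ on $\Gamma^+(a_{\ge3})$. If $\psi(\lambda)<1$, take $\theta_1=r\cdot\lambda$ and choose $\theta_2$ in its class so that $0<\sigma\le2$. Then $\theta_2<1-6\delta$ and $\theta_1+4\delta_1<1$, contradicting Lemma 6(a). Also $a_{\ge3}$ is primitive, by Lemma 2(a) and $t_2<2\pi_2$.

Let $i\le m$ be maximal with $r_l\le1$ for all $3\le l\le i$; then $i\ge4$. We will apply Lemma 2 to $\psi$, with $w=\sum_{l>i}a_l\mathbf e_l$. Its quantities $\hat q$ and $\Pi$ satisfy
$$\frac{\hat q}q\le\frac{1+6\delta}{1-12\delta}+2.02t_i\le\Lambda:=\exp(20\delta)(1+2.02t_i),\qquad\Pi\ge6\Big(\frac q{\hat q}\Big)^{i-2}\pi_i.$$

To bound $\pi_i$ from below, put $W_l=(y_{l+1}/u_l)^2$. Applying (9) to $c=(\frac12,\beta_2,\frac17)$ gives
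$$W_3\ge(1+42\delta)(1-3\delta)\ge\exp(30\delta).$$
By concavity of the logarithm, the last inequality need only be checked at $\delta=0.0137$.

By (2), $u_l\le u_{l-1}(u_{l-1}+1)$ for $4\le l\le m$. Also $\log\frac{v+1}{u+1}\ge\frac{35}{36}\log\frac vu$ for $v\ge u\ge35$. Hence $W_l\ge W_{l-1}^{1.97}$ inductively, and so $W_{i-1}\ge\exp(10(2i-5)\delta)$. Now $\pi_i=u_{i-1}^{-2}/(1+t_i/\beta_i)$ and $(1+2.02t_i)^{2i-5}<1.01$. Therefore
$$\pi_i^2\ge\Lambda^{2i-5}/(1.12\,y_i^4).\tag{11}$$

*Case $i<m$.* Here $r_{i+1}=2$, so $\psi(w)/q\le2.02\beta_{i+1}+7.2t_{i+1}\le2.04t_i$. Lemma 2(a) gives $6\pi_i\le2.04\Lambda^{i-3}t_i$. With (11) we get $\pi_it_i>2.6/y_i^4$, contradicting Lemma 5(c).

*Case $i=m$.* One of $r_n,r_N$ equals $2$. Both parts of Lemma 2 and monotonicity give
$$\hat q\,\Pi^2\le\psi\big(\psi(\mathbf e_N)\mathbf e_n+\psi(\mathbf e_n)\mathbf e_N\big)\le2.02R.$$
For the last inequality, if the other coefficient is $0$, both terms of the maximum equal $2.02R$; otherwise use subadditivity. Thus $36q\pi_m^2\le2.02R\Lambda^{2m-5}$. By (11), $q<0.46\,y_m^4$, contradicting (H). ∎

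Call a system *derived* if it arises from $(a;\mathbf 1)$ by repeated use of Lemma 3, with the relations supplied by Proposition 7 and, inductively, by Proposition 8 below. Derived systems are canonical and have $\hat q\ge q$. At stage 2 they have $\hat q=q$ and $Q_2=Q_3=Q_4=2$. At stage 3 they have $Q_3=Q_4=6$.

Take a derived system at stage $2\le j\le m$, and put $Y=y_j$ and $P=Q_j$. Lemma 5(b) gives $T_i/\hat\beta_i\le4.03Y/y_i$ for $i\ge3$. In particular, $\kappa_j\le4.03$ for $j\ge3$, while $\kappa_2=1/\beta_2-2<1.2$. If $j\ge4$, then $P+\kappa_j=\hat q/a_j>1/t_3$, so $P\ge23$. Hence $\kappa_j<P$ in every case, the hypothesis of (2) always holds, and (4) is valid.

Call the system *tight* if
$$q\ge\Big(1-\frac1{s_j}\Big)^{\iota}\Big(1-\frac1{2y}\Big)\Phi(Q),\qquad\text{where }\iota=1\text{ for }n=5,\quad\iota=2\text{ for }n\ge6.$$

**Proposition 8.** *For a tight derived system at stage $2\le j\le m$,*
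$$\rho:=\hat q-(P+1)a_j=\sum_{l>j}r_la_l$$
*with integers $0\le r_l<2Q_l$. If $j=2$, one can take $r_3=r_4=0$.*

*Proof.* For $j=2,3$ put $z=YU_4/1806$, which is at most $1$ by (2). Apply (4) with $i=4$. For $n=5$ it gives $q\le z^2\Phi(Q)$. For $n\ge6$, one more step of the recursion for $\Phi$, with $1806\,Q_5/Y\ge301$, gives
$$q\le\Big(z\,\frac{301z+1}{302}\Big)^2\Phi(Q).$$
Tightness therefore forces $z>0.816$ if $j=2$, and $z>0.925$ if $j=3$.

**Stage 2.** Here $U_4>736.8$, so $2U_3>37.88$ by (2). Put $d=\delta_2+\delta_3$. Then $T_3=(1+42d)/21$ and $\Pi_3\ge(1-7d)/21$, which forces $d<0.007$. For $h=T_4/\beta_4<0.101$ we have
$$U_4^{-2}=\frac{\Pi_3T_3^2\,h}{(2+h)^2}\ge\frac{h}{21^3(2+h)^2},$$
so $h<0.074$.

Apply Lemma 4 to $b=a_{\ge4}$, the weights $Q_l$ and $\rho=\rho_2$, with
$$C=\tfrac32,\quad\epsilon=0,\quad e=18\delta_2,\quad f=18\delta_3-\tfrac1{14},\quad\omega=\tfrac14.$$
To check $(*)$, use Lemma 6(b) with $\theta_1=\sum(2-Q_l)\lambda_l$. Then $|\lambda|-\theta_1/2=Q\cdot\lambda/2$. On $D(e,f)$ we also have $\theta_1\le Q\cdot\lambda<\frac57<1-12\delta_1$, as required.

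We may take $E=0.177$ and $F=0.233$; then $CE/(1-F)<\frac12$. This gives the relation with $r_3=0$. Finally $r_4=0$, because $3\delta_2<0.021<\beta_4$.

**Stages $j\ge3$.** We apply Lemma 4 to $b=a_{>j}$ with
$$C=1+\frac1P,\quad f=-\frac1P,\quad e=\epsilon\ge\epsilon_0:=1-\frac1{\kappa_j},\quad\omega=\frac13,$$
where $\epsilon<1$ is chosen below.

To check $(*)$, let $(\lambda,\theta)$ be a counterexample and put $x=Q\cdot\lambda$. On $D(e,f)$ we have $x<1$. The point $(x-\theta,\lambda)$ lies in $\Gamma(a_{\ge j})\setminus\mathbb Ra_{\ge j}$. If $\theta\le x$, its weight is $P(x-\theta)+x<1$. If $\theta>x$, adding $(\theta-x)a_{\ge j}/a_j$ gives a nonnegative point of weight $x+\kappa_j(\theta-x)<1$. Both cases contradict canonicity.

Put $\kappa'=h_1/\hat\beta_j$. Since $\hat\beta_j=1/(P+\kappa_j)$,
$$Ch_1+f\le(\kappa'-1)/P.$$
By (1), $U_j=(P+\kappa_j)/\sqrt{\kappa_j}\le P+1$. If $j<m$, then $\kappa'=\kappa_{j+1}\le4.03(Y+4.03)/(Y+1)<6$, and (1) gives
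$$U_{j+1}\le(P+1)(P'+\kappa')/\sqrt{\kappa'},\qquad P'=(P+1)Q_{j+1}.\tag{12}$$

*Case $j=3$.* Here $U_4>278.4$, so $U_3>6.725$ by (2). Hence $\kappa_3<1.123$, and we may take $\epsilon=0.11$. By (12), $\kappa'<1.18$, so $Ch_1+f<0.03$. By (10) we may take $E=0.173$ and $F=0.283$. Then $(C-\epsilon)E/(1-F)<0.26<\epsilon+\frac16$.

*Case $j\ge4$.* Here $Y\ge42$, and tightness gives $q\ge(1-2/Y)\Phi(Q)$. The identity $(p+\kappa)^2/\kappa=(p+1)^2-(1-1/\kappa)(p^2-\kappa)$ shows that, for $p\ge23$ and $1\le\kappa\le6$,
$$\frac{(p+\kappa)^2}{\kappa}\ge\Big(1-\frac2Y\Big)(p+1)^2\quad\Longrightarrow\quad1-\frac1\kappa\le\frac{2.21}Y.$$
By (4) with $i=j$, this applies to $(P,\kappa_j)$. So we may take $\epsilon=2.21/Y$.

If $j<m$, it also applies to $(P',\kappa')$, by (4) with $i=j+1$ and (12). If $j=m$, then $\gcd(a_n,a_N)\le\kappa_j<2$ by Lemma 2(a), so $\kappa'=1/\xi$. In that case (3) gives $\xi\ge1-4/Y$. In both cases $\kappa'-1\le4.5/Y$.

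By (10) we may take $E=2.42/Y$ and $F=4.63/Y$. Then $CE/(1-F)<2.9/Y<\epsilon+1/Y$.

So for every $j\ge3$, Lemma 4 gives the relation with $r_l\ge0$, and $r_l<\frac74Q_l$ for $l\ge j+2$. Finally,
$$r_{j+1}\le\frac{\rho}{a_{j+1}}=\epsilon_0\sum_{l>j}\frac{Q_la_l}{a_{j+1}}\le3\epsilon_0Q_{j+1}<Q_{j+1}.$$
Here the sum equals $Q_{j+1}+h_1$ with $h_1<1$ if $j<m$, and equals $Q_n(1+\xi'/\xi)$ if $j=m$. ∎

## 6. Proofs of the main results

### Theorem B and Corollary C

Let $\mathbb P(a)$ be canonical with $q>(1-1/s_i)M$. Then (H) holds. Eliminate variables using Propositions 7 and 8. As long as all earlier numbers $\rho$ vanish, the system at stage $j\le i$ has all $Q_l=y_j$, index $q$, and $\rho=q-s_ja_j$. It is tight because $\Phi(Q)=2y^2$.

Suppose that $\rho\ne0$ for the first time at a stage $j\le i$. Put $\alpha=1-1/s_j$, so that $q>\alpha M$. By Lemma 3, the next system has $Q_l\le\alpha y_{j+1}$ for some $l>j$. If $l\le m$, then (4) gives
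$$q\le\Phi(Q)\le2y^2\Big(\frac{\alpha y_l+1}{y_l+1}\Big)^2\le2y^2\Big(1-\frac2{3s_j}\Big)^2\le2y^2\Big(\alpha-\frac1{9s_j}\Big)\le\alpha M,$$
a contradiction.

So $l\in\{n,N\}$. At every later stage $j'$ we have $Q_l\le\alpha y_{j'}$. Hence $\Phi(Q)\le2\alpha y^2$, the system is tight, and we can continue to stage $n$.

Let $l'$ be the other remaining index. The two-variable criterion gives $a_l\le y$ and $a_{l'}\le\alpha y$. These weights are coprime, whereas $y$ and $\alpha y$ share the factor $y/s_j>1$. So one of the inequalities is strict, and
$$q\le\alpha y\,a_l+y\,a_{l'}\le2\alpha y^2-\alpha y=\alpha M.$$
This contradiction proves that $a_j=q/s_j$ for all $j\le i$.

For $i=m$ we reach the system $(a_n,a_N;y,y)$, of index $q$. It is canonical exactly when $a_n,a_N\le y$. Together with the converse in Lemma 3, this gives the list of spaces in Corollary C.

It remains to see which $w>y$ are sums of two coprime integers not exceeding $y$. For odd $w\le2y-1$, use $(w\pm1)/2$. For even $w\le2y-4$, use $w/2\pm1$ if $4\mid w$, and $w/2\pm2$ otherwise. The values $2y-2$ and $2y$ are impossible, since $y$ is even. In particular $q\le M$.

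Now let $X$ be a canonical toric Fano $n$-fold with $q(X)>M/2$. By Lemma 1, $q(X)$ divides the index $q'$ of a canonical weighted projective space of dimension at most $n$. In dimension less than $n$ we have $q'<2y$ by [L, Theorem 1.2]. So the dimension is $n$, and $q'\le M$ forces $q(X)=q'$. The toric statements follow.

For sharpness, put $\alpha=1-1/s_i$. Run the recursion of Lemma 3 on the $Q_l$ with all $r_l=0$, except that $r_n=1$ at stage $i$. It ends with $(Q_n,Q_N)=(\alpha y,y)$.

Take $a_n=y-1$ and $a_N=\alpha y$. These are coprime, since every prime factor of $\alpha y$ divides $y$. Define $a_m,\dots,a_1$ by $a_j=\sum_{l>j}(Q_l-r_l)a_l$, using the data of stage $j$. The final system is canonical of index $\alpha M$. By Lemmas 3 and 1, so is $\mathbb P(a)$. Finally $q-s_ia_i=y-1$, so $s_i\nmid q$. ∎

### Theorem A

By Lemma 1 and the bound in smaller dimensions just quoted, it suffices to treat a terminal system $(a_1,\dots,a_N;\mathbf 1)$ with $q\ge y^2/2-1$. Then (H) holds.

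We show inductively that there is a terminal derived system at every stage $j\le n$, with
$$\Sigma:=\sum_lQ_l\le(k-1)Y+1,\qquad k=N-j+1,\quad Y=y_j.\tag{13}$$
This holds for $j=1$.

First, (13) implies tightness. Suppose that $k\ge3$ positive numbers $x_l$ are at most $Z$ and have sum at most $(k-1+\eta)Z$, where $\eta Z\ge1$. The numbers $(x_1+1)x_l$, $l\ge2$, are then at most $Z(Z+1)$. Their sum is at most
$$(x_1+1)\big((k-1+\eta)Z-x_1\big)\le(k-2+\eta)Z(Z+1),$$
because the left side increases for $x_1\le Z$. Iterating with $\eta=1/Y$ gives $\Phi(Q)\le\frac12(1+1/Y)^2y^2$. So the system is tight.

We may therefore eliminate at every stage $j\le m$. By Lemma 3, the new system is terminal and some $r_l\ne0$. Its sum satisfies
$$\Sigma'\le(P+1)(\Sigma-P)-P\le(P+1)\big((k-1)Y+1-P\big)-P\le(k-2)y_{j+1}+1.\tag{14}$$
For the last step, the third expression increases by $(k-1)Y-2P\ge0$ when $P-1$ is replaced by $P$, and it equals the right side at $P=Y$. This proves (13).

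At stage $n$ we have $Q_n+Q_N\le y+1$. Neither $Q_n$ nor $Q_N$ equals $1$, since otherwise $q\le2Q_nQ_N\le2y$. Terminality gives $a_n\le Q_N-1$ and $a_N\le Q_n-1$. As $y$ is even,
$$q\le2Q_nQ_N-Q_n-Q_N\le y^2/2-1.$$
This proves the bound.

Suppose equality holds. Then $(Q_n,Q_N)=(y/2,\,y/2+1)$ and $(a_n,a_N)=(y/2,\,y/2-1)$. The index never increased, so $r_l\le Q_l$ at all stages. Equality also holds in (14) at all stages. Hence at each stage exactly one $r_l$ equals $1$ and the others vanish. Moreover $P=Y$, except possibly $P=Y-1$ at stage $m$.

While $P=Y$, the recursion gives
$$Q_l/y_j=1-\sum_{i\in J_l}1/s_i,$$
where $J_l$ is the set of earlier stages at which $r_l=1$. Since $s_i<y_m$ for $i<m$, this excludes $P=Y-1$ at stage $m$. So $J_l$ is empty for $l\le m$, and $J_n,J_N$ partition $\{1,\dots,m\}$.

The values of $Q_n$ and $Q_N$ force $J_n=\{1\}$. All the relations, and hence all the weights, are now determined. Wang's example is terminal of index $y^2/2-1$ [W], so it is this space. ∎

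## References

- [AKN] G. Averkov, J. Krümpelmann, B. Nill, *Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results*, Adv. Math. 274 (2015).
- [Av] G. Averkov, *On the size of lattice simplices with a single interior lattice point*, SIAM J. Discrete Math. 26 (2012).
- [K] A. Kasprzyk, *Classifying terminal weighted projective space*, arXiv:1304.3029.
- [KL] R. Kannan, L. Lovász, *Covering minima and lattice-point-free convex bodies*, Ann. of Math. 128 (1988).
- [L] H. Liu, *On Fano indices of weighted projective spaces*, arXiv:2608.03434.
- [P] O. Pikhurko, *Lattice points in lattice polytopes*, Mathematika 48 (2001).
- [W] C. Wang, *Fano varieties with conjecturally largest Fano index*, arXiv:2308.06563.
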